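\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Cohen's Theorem at every cardinal]
{Completely prime right ideals and\\ Cohen's Theorem at every cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reyes's Completely Prime Ideal Principle implies that a ring is right
noetherian if its completely prime right ideals are finitely generated.
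We replace ``finitely generated'' by ``generated by fewer than $\kappa$
elements,'' a setting in which the maximal counterexamples required by the
Principle need not exist. For rings with right Gabriel dimension, the
theorem holds exactly when $\kappa$ is regular. For rings that have right
Gabriel dimension locally over a central subring, it holds exactly when
$\kappa$ is $\aleph_0$ or weakly compact, and for every other $\kappa$ we find
the optimal bound on the number of generators of a right ideal. The same
bound holds in every commutative ring if primal ideals are tested in place of
primes. At measurable cardinals there is a version for all rings.
\end{abstract}

\maketitle

\section{Introduction}

Cohen~\cite{Cohen} proved that a commutative ring is noetherian as soon as its
prime ideals are finitely generated. Lam and Reyes~\cite{LR} traced this and
many similar results to a single principle about \emph{Oka families}, which
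Reyes~\cite{R1} then extended to arbitrary rings. He calls a proper right ideal
$P$ \emph{completely prime} if $aP\subseteq P$ and $ab\in P$ force $a\in P$ or
$b\in P$. His Completely Prime Ideal Principle~\cite[Thm.~3.4]{R1} says that a
right ideal maximal outside a right Oka family has this property. Its leading
consequence is the following~\cite[Thm.~3.8]{R1}.

\begin{theorem}[Reyes]\label{Reyes}
If all completely prime right ideals of a ring are finitely generated, then so
are all of its right ideals.
\end{theorem}

The sequel~\cite{R2} shows that smaller test sets suffice, for instance the
essential cocritical right ideals, and it surveys the other noncommutative
versions of Cohen's Theorem. These results all concern finite generation.

Fix an infinite cardinal $\kappa$, and write $\mu(I)$ for the least size of a
generating set of a right ideal $I$. Call $I$ \emph{small} if $\mu(I)<\kappa$,
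and \emph{large} otherwise. The small right ideals form a right Oka family
\cite[Prop.~3.7]{R1}, so a maximal large right ideal is completely prime. When
$\kappa$ is uncountable, however, there may be large right ideals but no
maximal one, and then the Principle says nothing. Indeed, as Reyes points out,
valuation domains constructed by Gilmer and Heinzer~\cite{GH} refute the
verbatim analogue of Theorem~\ref{Reyes}.

Our main theorem describes the control that completely prime right ideals do
retain. For uncountable $\kappa$, set
\[
b(\kappa):=\begin{cases}
2^{<\kappa} & \text{if $\kappa$ is regular},\\
2^{\kappa} & \text{if $\kappa$ is singular}.
\end{cases}
\]
We say that $R$ \emph{locally has right Gabriel dimension} if it has a central
subring $C$ such that $R_\m$ has right Gabriel dimension for every maximal
ideal $\m$ of $C$. This holds, for example, if each $R_\m$ is right noetherian,
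is right semiartinian, or has right Krull dimension.

\begin{theorem}\label{main}
Let $R$ be a ring whose completely prime right ideals are all generated by
fewer than $\kappa$ elements.
\begin{itemize}
\item[\normalfont (1)] Let $I$ be a right ideal such that $R/I$ has Gabriel
dimension. Then $\mu(I)<\kappa$ if $\kappa$ is regular, and $\mu(I)\leq\kappa$
if $\kappa$ is singular.
\item[\normalfont (2)] Suppose that $\kappa$ is uncountable and that $R$
locally has right Gabriel dimension. Then every right ideal $I$ satisfies
$\mu(I)\leq b(\kappa)$. If $\kappa$ is weakly compact, then $\mu(I)<\kappa$.
\end{itemize}
The bound $\kappa$ in \textnormal{(1)} is attained for every singular $\kappa$.
The bound $b(\kappa)$ in \textnormal{(2)} is attained for every uncountable
$\kappa$ that is not weakly compact. Without the dimension hypothesis,
\textnormal{(2)} fails for every bound depending only on $\kappa$.
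\end{theorem}

Theorem~\ref{Reyes} is contained in the case $\kappa=\aleph_0$ of~(1), because
a right ideal maximal among those not finitely generated has a noetherian
factor module. The case $\kappa=\aleph_1$ concerns rings whose completely prime
right ideals are countably generated. If such a ring has right Gabriel
dimension, all of its right ideals are countably generated. If it has the
dimension only locally, then $2^{\aleph_0}$ generators suffice and may be
necessary.

One can trade the dimension hypothesis for a larger test set. The
\emph{primal} and \emph{semiprimal} right ideals of Definition~\ref{primal}
generalize the completely prime ones.

\begin{theorem}\label{main two}
Let $\kappa$ be uncountable.
\begin{itemize}
\item[\normalfont (1)] If all primal ideals of a commutative ring are small,
then every ideal $I$ satisfies $\mu(I)\leq b(\kappa)$, and $\mu(I)<\kappa$ if
$\kappa$ is weakly compact.
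\item[\normalfont (2)] Let $R$ be any ring. Suppose that $\kappa$ is
measurable, or that $\kappa$ is weakly compact and $|R|\leq\kappa$. If all
semiprimal right ideals of $R$ are small, then all right ideals are small.
\end{itemize}
If $\kappa$ is not weakly compact, then the bound in \textnormal{(1)} is
attained, and the implication in \textnormal{(2)} fails for a ring of
cardinality $\kappa$.
\end{theorem}

After some preparation in~\S\ref{prelim}, we develop a substitute for maximal
counterexamples in~\S\ref{principle}. The closure argument used there is that
of Hill's lemma~\cite{Hill,ST}, adapted to central localization. The main step
is the passage from local to global generators in~\S\ref{global}. For Boolean
rings and successor $\kappa$, Theorem~\ref{main}(2) follows by Stone duality
from Arhangel'ski\u{\i}'s bound on the size of a compact space~\cite{Arh}, and
we claim no novelty in the Boolean case. We carry his method of free sequences
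over to spectra in which primes may be comparable and points may have large
character. Theorem~\ref{main two} is proved in~\S\ref{no dimension}, which ends
with the question that we leave open. All sharpness assertions are proved
in~\S\ref{sharp}.

\subsection*{Conventions}
Rings have an identity, modules are right modules, and multiplicative sets
contain~$1$. We write $a^{-1}I:=\{r\in R: ar\in I\}$. If $T$ is a central
multiplicative set, then $I^T:=\{r\in R : rt\in I\text{ for some }t\in T\}$,
and $I$ is \emph{$T$-saturated} if $I=I^T$. A module is \emph{$T$-torsion} if
each of its elements is killed by some member of $T$.

We work in ZFC and refer to~\cite{Jech} for set theory. As usual,
$2^{<\kappa}:=\sup_{\lambda<\kappa}2^\lambda$. For regular $\kappa$ one has
\begin{equation}\label{arithmetic}
(2^{<\kappa})^{<\kappa}=2^{<\kappa}\geq\kappa .
\end{equation}
A \emph{$\kappa$-tree} is a tree of height $\kappa$ whose levels have size less
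than $\kappa$. An uncountable $\kappa$ is \emph{weakly compact} if it is
strongly inaccessible and every $\kappa$-tree has a branch of length $\kappa$.
It is \emph{measurable} if it carries a $\kappa$-complete nonprincipal
ultrafilter. Measurable cardinals are weakly compact.

\section{Point annihilators and primal right ideals}\label{prelim}

Recall that a family $\F$ of right ideals with $R\in\F$ is \emph{right Oka} if
$I+aR\in\F$ and $a^{-1}I\in\F$ together imply $I\in\F$. If $P$ is maximal
outside such a family, then $a^{-1}P\notin\F$ for every $a\notin P$. This
observation underlies the point annihilator sets of~\cite{R2}. It is the
feature of maximal counterexamples that we shall be able to keep.

\begin{definition}
A proper right ideal $P$ is \emph{hereditarily large} if $a^{-1}P$ is large for
every $a\in R\setminus P$.
\end{definition}

Taking $a=1$ shows that such a $P$ is itself large.

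A nonzero module $M$ is \emph{monoform} if every nonzero homomorphism from a
submodule of $M$ into $M$ is injective. This property passes to nonzero
submodules. A right ideal $P$ is \emph{comonoform} if $R/P$ is monoform, and
then $P$ is completely prime~\cite[Prop.~6.3]{R1}.

We use two standard facts about Gabriel dimension~\cite{GR}. First, the class
of modules that have it is closed under factor modules, and it contains all
semiartinian modules and all modules with Krull dimension, hence all noetherian
modules. Second, every nonzero module in this class has an $\alpha$-simple
submodule $U$ for some ordinal $\alpha$. This means that the nonzero submodules
of $U$ have dimension $\alpha$, while the proper factors of $U$, and hence
their submodules, have smaller dimension. In particular, $U$ is monoform.

\begin{lemma}\label{monoform}
Let $P$ be a proper right ideal of $R$. In each of the following cases,
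$a^{-1}P$ is comonoform for some $a\notin P$.
\begin{itemize}
\item[\normalfont (A)] The module $R/P$ has Gabriel dimension.
\item[\normalfont (B)] There is a maximal ideal $\m$ of a central subring $C$
such that $P$ is $(C\setminus\m)$-saturated and $R_\m$ has right Gabriel
dimension.
\end{itemize}
\end{lemma}

\begin{proof}
Since $R/a^{-1}P\cong(P+aR)/P$, we must find a cyclic monoform submodule of
$M:=R/P$. In case~(A) the second fact above provides one.

In case~(B), $M$ embeds in $M_\m$, which has a monoform $R_\m$-submodule $U$.
Clearing a denominator, we find $0\neq u\in U\cap M$. Let $L\subseteq uR$ be a
submodule and let $f\colon L\to uR$ be nonzero. Then $f_\m\colon L_\m\to U$ is
nonzero and $L_\m\subseteq U$, so $f_\m$ is injective. Hence $f$ is injective,
and $uR$ is monoform.
\end{proof}

A proper right ideal $P$ is completely prime exactly when zero is the only
noninjective endomorphism of $R/P$; see~\cite[\S2]{R1}. This condition can be
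relaxed in two stages.

\begin{definition}\label{primal}
A proper right ideal $P$ is \emph{primal} if the noninjective endomorphisms of
$R/P$ are closed under addition. It is \emph{semiprimal} if the identity of
$R/P$ is not a finite sum of noninjective endomorphisms.
\end{definition}

Thus completely prime implies primal, and primal implies semiprimal. In a
commutative ring, $P$ is primal iff the zero-divisors on $R/P$ form an ideal,
which is the definition of Fuchs~\cite{Fuchs}. In a Boolean ring all three
notions mean ``prime,'' since a nontrivial idempotent $e$ of $R/P$ gives the
decomposition $1=e+(1-e)$.

Every endomorphism of $R/P$ is left multiplication by some $a$ with
$aP\subseteq P$. It is noninjective iff $ab\in P$ for some $b\notin P$. The next
lemma therefore shows that a large right ideal $J$ is primal provided that
$J+bR$ is small for all $b\notin J$. This is a weaker requirement than
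maximality.

\begin{lemma}\label{three}
Let $J$ be a right ideal, and suppose that $a_iJ\subseteq J$ and $a_ib_i\in J$
for $i=1,2$. Suppose also that $h:=a_1+a_2$ satisfies $h^{-1}J=J$. If $J+hR$,
$J+b_1R$ and $J+b_2R$ are small, then $J$ is small.
\end{lemma}

\begin{proof}
As in~\cite[Prop.~3.7]{R1}, choose a small $J_0\subseteq J$ with
$J+hR=J_0+hR$. Then $J=J_0+h(h^{-1}J)$, so
\[
J=J_0+hJ\subseteq J_0+a_1(J+b_1R)+a_2(J+b_2R)\subseteq J .
\]
Hence $J$ is a sum of three small right ideals.
\end{proof}

\section{A principle without maximal elements}\label{principle}

Instead of looking for a maximal large right ideal above $I$, we climb from $I$
by steps whose annihilators are small. The climb may take more than $\kappa$
steps, but if it reaches $R$, then fewer than $\kappa$ of them matter. When
$T=\{1\}$, the following can also be deduced from the generalized Hill
lemma~\cite{ST}.

\begin{proposition}\label{climb}
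Let $\kappa$ be regular, let $T$ be a central multiplicative set of $R$, and
let $I$ be a right ideal. Suppose that no $T$-saturated right ideal containing
$I$ is hereditarily large. Then $I/I_0$ is $S$-torsion for some small right
ideal $I_0\subseteq I$ and some multiplicative set $S\subseteq T$ generated by
fewer than $\kappa$ elements.
\end{proposition}

\begin{proof}
We choose elements $a_\alpha$ recursively. Put
$J_\alpha:=\bigl(I+\sum_{\beta<\alpha}a_\beta R\bigr)^T$. If $J_\alpha\neq R$,
the hypothesis provides $a_\alpha\notin J_\alpha$ such that
$a_\alpha^{-1}J_\alpha$ has a generating set $X_\alpha$ with
$|X_\alpha|<\kappa$. The $J_\alpha$ increase strictly, so $J_\sigma=R$ for some
ordinal $\sigma$.

Since $1\in J_\sigma$, and since $a_\alpha x\in J_\alpha$ for $x\in X_\alpha$,
we may fix relations
\begin{equation}\label{relations}
t\in i+\sum_{\beta\in F}a_\beta R,\qquad
a_\alpha x\,t_{\alpha,x}\in i_{\alpha,x}+\sum_{\beta\in F(\alpha,x)}a_\beta R .
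\end{equation}
Here $t,t_{\alpha,x}\in T$ and $i,i_{\alpha,x}\in I$, and the sets
$F\subseteq\sigma$ and $F(\alpha,x)\subseteq\alpha$ are finite. Define
\[
D_\alpha:=\{\alpha\}\cup\bigcup\{D_\beta : x\in X_\alpha,\ \beta\in F(\alpha,x)\},
\qquad D:=\bigcup_{\beta\in F}D_\beta .
\]
Induction and the regularity of $\kappa$ give $|D_\alpha|<\kappa$, so
$|D|<\kappa$. Moreover, $F(\alpha,x)\subseteq D$ whenever $\alpha\in D$. Let
$I_0$ be generated by $i$ and the $i_{\alpha,x}$, and let $S$ be generated by
$t$ and the $t_{\alpha,x}$, where $\alpha\in D$ and $x\in X_\alpha$. Both lists
have fewer than $\kappa$ members.

Write $K_\gamma:=I_0+\sum_{\beta\in D,\,\beta<\gamma}a_\beta R$, and let
$u\in I$. By~\eqref{relations} we have $ut=tu\in K_\sigma$. Take the least
$\gamma$ such that $us\in K_\gamma$ for some $s\in S$. We must show that
$\gamma=0$.

If not, minimality forces $\gamma=\alpha+1$ with $\alpha\in D$. Write
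$us=k+a_\alpha r$ with $k\in K_\alpha$. Then
$a_\alpha r\in I+K_\alpha\subseteq J_\alpha$, so $r=\sum_j x_jr_j$ for finitely
many $x_j\in X_\alpha$. Set $s':=\prod_j t_{\alpha,x_j}\in S$. Because $T$ is
central, \eqref{relations} gives $a_\alpha rs'\in K_\alpha$. Thus
$uss'\in K_\alpha$, contrary to the choice of $\gamma$.
\end{proof}

Taking $T=\{1\}$, we obtain a statement valid in every ring.

\begin{theorem}\label{large principle}
If $\kappa$ is regular, then every large right ideal is contained in a
hereditarily large right ideal.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $\kappa$ be regular. If $I$ were large, it would lie in a hereditarily
large $P$. The factor $R/P$ of $R/I$ has Gabriel dimension, so by
Lemma~\ref{monoform}(A) some $a^{-1}P$ with $a\notin P$ is completely prime and
therefore small. This is a contradiction. For singular $\kappa$, apply the
regular case to $\kappa^+$.
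\end{proof}

The same proof works for any test set that contains the annihilator of a
nonzero element of each nonzero factor of $R/I$. For $\kappa=\aleph_0$ it thus
recovers the cocritical form of Cohen's Theorem from~\cite{R2} as well.

\section{From local to global generators}\label{global}

Throughout this section $\kappa$ is regular and uncountable, except in the
final proof, and $C$ is a central subring of $R$.

\begin{definition}
A right ideal $I$ is \emph{small near} $q\in\Spec(C)$ if $I/I_0$ is $S$-torsion
for some small right ideal $I_0\subseteq I$ and some multiplicative set
$S\subseteq C\setminus q$ with $|S|<\kappa$.
\end{definition}

The generators of $I_0$ then serve at every prime disjoint from $S$. We need to
know how many such sets of primes it takes to cover the spectrum. Ordinary
compactness does not answer this, since the sets need not be open.

Give the power set $2^C$ the product topology. It is compact Hausdorff, and
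each set $\{p : c\in p\}$ is clopen. In the next two lemmas, $Z$ is a closed
subset of $2^C$ in which every $q\in Z$ comes with a set $E_q\subseteq C$ of
size less than $\kappa$ such that
\begin{equation}\label{least}
p\in Z\ \text{ and }\ p\cap E_q=q\cap E_q\quad\implies\quad p\supseteq q .
\end{equation}

\begin{lemma}\label{free}
\textnormal{(A)} If $Y\subseteq Z$ and $|Y|<\kappa$, then
$|\overline Y|\leq 2^{<\kappa}$. If $\kappa$ is also strongly inaccessible,
then $|\overline Y|<\kappa$.

\textnormal{(B)} There do not exist points $q_\alpha\in Z$ and finite sets
$A_\alpha\subseteq C$, for $\alpha<\kappa$, such that
$A_\alpha\subseteq q_\beta$ holds exactly when $\alpha\leq\beta$.
\end{lemma}

\begin{proof}
(A) Let $q\in\overline Y$. For $c\in E_q$, let $K_c$ be the clopen set of points
that agree with $q$ on whether they contain $c$. Then
$\overline{Y\cap K_c}=\overline Y\cap K_c$. By~\eqref{least}, $q$ is the least
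element, under inclusion, of
\[
\overline Y\cap\bigcap_{c\in E_q}\overline{Y\cap K_c}.
\]
So $q$ is determined by a family of fewer than $\kappa$ subsets of $Y$. There
are at most $2^{<\kappa}$ such families by~\eqref{arithmetic}. There are also at
most $2^{2^{|Y|}}$ of them, which gives the second claim.

(B) Suppose that they exist. By compactness some $q\in Z$ lies in the closure
of $\{q_\beta:\beta\geq\alpha\}$ for every $\alpha<\kappa$. This $q$ contains
every $A_\alpha$. For each finite $F\subseteq E_q$, choose $\beta(F)<\kappa$ with
$q_{\beta(F)}\cap F=q\cap F$. By regularity, a single $\alpha<\kappa$ exceeds all
of the $\beta(F)$. Compactness now yields a point $p$ in the closure of
$\{q_\beta:\beta<\alpha\}$ with $p\cap E_q=q\cap E_q$. By~\eqref{least},
$p\supseteq q\supseteq A_\alpha$. Containing the finite set $A_\alpha$ is an open
condition, so $A_\alpha\subseteq q_\beta$ for some $\beta<\alpha$. This is a
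contradiction.
\end{proof}

\begin{lemma}\label{cover}
For each $q\in Z$, let $S_q\subseteq C\setminus q$ have size less than $\kappa$.
Then there is a set $Q\subseteq Z$ with $|Q|\leq 2^{<\kappa}$ such that every
$p\in Z$ is disjoint from $S_q$ for some $q\in Q$. If $\kappa$ is weakly
compact, one can take $|Q|<\kappa$.
\end{lemma}

\begin{proof}
Fix a well-ordering of $Z$. Consider a sequence $\tau=(A_\beta)_{\beta<\alpha}$
of finite subsets of $C$, where $\alpha\leq\kappa$. For $\beta<\alpha$, let
$q_\beta$ be the first point of $Z$ containing
$\bigcup_{\gamma\leq\beta}A_\gamma$, if there is one. When all of these points
exist, put
\[
D(\tau):=\overline{\{q_\beta:\beta<\alpha\}},\qquad
W(\tau):=\bigcup_{q\in D(\tau)}S_q .
\]
Call $\tau$ \emph{admissible} if all of the $q_\beta$ exist and, for every
$\beta<\alpha$,
\[
A_\beta\subseteq W(\tau|_\beta)\qquad\text{and}\qquad
A_\beta\not\subseteq q_\gamma\ \text{ for all }\gamma<\beta .
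\]
The admissible sequences form a tree under extension, and the union of a chain
of them is admissible. By Lemma~\ref{free}(B), none has length $\kappa$. Let $Q$
be the union of the sets $D(\tau)$ over all admissible $\tau$.

We first estimate $|Q|$. By Lemma~\ref{free}(A), the sets $D(\tau)$ and
$W(\tau)$ have size at most $2^{<\kappa}$. So each node of the tree has at most
$2^{<\kappa}$ immediate successors. By induction and~\eqref{arithmetic}, each
level has size at most $2^{<\kappa}$. The same is then true of the whole tree,
and of $Q$.

If $\kappa$ is weakly compact, then $D(\tau)$ and $W(\tau)$ have size less than
$\kappa$. By induction and inaccessibility, so does each level. As there is no
branch of length $\kappa$, the tree has height less than $\kappa$. Regularity
gives $|Q|<\kappa$.

Finally, suppose that some $p\in Z$ meets $S_q$ for every $q\in Q$. Let $\tau$ be
an admissible sequence all of whose terms are subsets of $p$. For each
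$q\in D(\tau)$ pick $s_q\in S_q\cap p$. Since $s_q\notin q$, the open sets
$\{r: s_q\notin r\}$ cover the compact set $D(\tau)$. A finite subcover gives a
finite set $A\subseteq p\cap W(\tau)$ that is contained in no member of
$D(\tau)$. The sequence obtained by appending $A$ to $\tau$ is admissible: the
required new point exists because $p$ contains all of the terms. Starting with
the empty sequence and taking unions at limit stages, we obtain an admissible
sequence of length $\kappa$. This is impossible.
\end{proof}

\begin{theorem}\label{local global}
Suppose that every right ideal of $R$ is small near every prime ideal of $C$.
Then every right ideal $I$ satisfies $\mu(I)\leq2^{<\kappa}$. If $\kappa$ is
weakly compact, then every right ideal is small.
\end{theorem}

\begin{proof}
Let
\[
Z:=\{q\in\Spec(C): qR\cap C=q\}.
\]
If a subset $q$ of $C$ is not a prime ideal, or if some $s\in C\setminus q$ lies
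in $c_1R+\dots+c_nR$ with $c_i\in q$, then finitely many elements of $C$ witness
this. Hence $Z$ is closed in $2^C$.

We verify~\eqref{least}. For $q\in Z$, the right ideal $qR$ is small near $q$.
So there are $B\subseteq q$ and a multiplicative set $S\subseteq C\setminus q$,
both of size less than $\kappa$, such that $qR/BR$ is $S$-torsion. Put
$E_q:=B\cup S$, and let $p\in Z$ satisfy $p\cap E_q=q\cap E_q$. Given $c\in q$,
there is $s\in S$ with
\[
cs\in BR\cap C\subseteq pR\cap C=p .
\]
Since $s\notin p$, we get $c\in p$, as required.

Now fix $I$. For each $q\in Z$, choose $I_q\subseteq I$ and $S_q$ witnessing that
$I$ is small near $q$. Let $Q$ be as in Lemma~\ref{cover}. It suffices to prove
that $N:=I/\sum_{q\in Q}I_q$ is zero, for then both assertions follow by
counting generators.

If $N\neq0$, it has a simple subquotient $V$. Each element of $C$ acts on $V$
either as zero or bijectively. Thus $p:=C\cap\ann(V)$ is a prime ideal, and
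$p\in Z$ because $pR$ kills $V$. Choose $q\in Q$ with $S_q\cap p=\varnothing$.
Then $S_q$ acts injectively on $V$. But $V$ is a subquotient of the
$S_q$-torsion module $I/I_q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
If $\kappa$ is singular, replace it by $\kappa^+$ and note that
$2^{<\kappa^+}=2^\kappa$. So assume that $\kappa$ is regular. Let $C$ witness
that $R$ locally has right Gabriel dimension. Fix $q\in\Spec(C)$ and a maximal
ideal $\m\supseteq q$. A $(C\setminus q)$-saturated right ideal is also
$(C\setminus\m)$-saturated, so by Lemma~\ref{monoform}(B) it cannot be
hereditarily large. Proposition~\ref{climb} shows that every right ideal is
small near $q$, and Theorem~\ref{local global} applies.
\end{proof}

Notice that both parts of Theorem~\ref{main} used the hypothesis only for
comonoform right ideals.

\section{Removing the dimension hypothesis}\label{no dimension}

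In a commutative ring, Lemma~\ref{three} can take the place of
Proposition~\ref{climb} as the source of local generators.

\begin{proof}[Proof of Theorem~\ref{main two}(1)]
As before, we may assume that $\kappa$ is regular. Fix $q\in\Spec(R)$ and put
$T:=R\setminus q$. By Theorem~\ref{local global} with $C=R$, it suffices to show
that every ideal $I$ is small near $q$. This means that $I_S$ is a small ideal
of $R_S$ for some multiplicative set $S\subseteq T$ with $|S|<\kappa$, and the
condition persists when $S$ is enlarged.

First, \emph{if $I^T$ is small near $q$, then so is $I$}. Indeed, let $I^T/J_0$
be $S$-torsion, where $J_0$ has fewer than $\kappa$ generators $j$. Choose
$t_j\in T$ with $jt_j\in I$, and adjoin the $t_j$ to $S$. Then the elements
$jt_j$ generate $(I^T)_S$, and hence they generate $I_S$.

So we need only treat a proper $T$-saturated ideal $J$. We claim that
\emph{$J+bR$ is small near $q$ for every $b\notin J$}. Let $L:=(J+bq)^T$. If
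$b\in L$, then $b(t-c)\in J$ for some $t\in T$ and $c\in q$. Since $t-c\in T$,
this gives $b\in J$. Thus $b\notin L$, while $bq\subseteq L$. As $T$ acts
injectively on $R/L$, the set of zero-divisors on $R/L$ is exactly $q$. So $L$
is primal, and therefore small. By the previous paragraph $J+bq$ is small near
$q$, and adjoining the generator $b$ proves the claim.

If $J$ is primal, it is small by hypothesis. Otherwise there are $a_1,a_2\in R$
and $b_1,b_2\notin J$ such that $a_ib_i\in J$ and $h:=a_1+a_2$ acts injectively
on $R/J$. In particular $h\notin J$. By the claim, we can choose a single $S$
for which $J+hR$, $J+b_1R$ and $J+b_2R$ all become small in $R_S$.
Lemma~\ref{three}, applied in $R_S$, shows that $J_S$ is small.
\end{proof}

For a general ring we proceed differently. A $\kappa$-complete filter lets us
define a family of right ideals to which Zorn's lemma does apply. The next
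result contains Theorem~\ref{main two}(2).

\begin{theorem}\label{measurable}
Let $R$ be a ring. Suppose that $\kappa$ is measurable, or that $\kappa$ is
weakly compact and $|R|\leq\kappa$. If $R$ has a large right ideal, then it has
a right ideal that is both semiprimal and hereditarily large.
\end{theorem}

\begin{proof}
Inside a large right ideal, choose elements $x_\alpha$ for $\alpha<\kappa$ with
$x_\alpha\notin\sum_{\beta<\alpha}x_\beta R$. For a finitely generated right
ideal $A$, let $[A]:=\{\alpha<\kappa : x_\alpha\in A\}$.

There is a proper $\kappa$-complete filter $\U$ on $\kappa$ that contains all
cobounded sets and contains, for each $A$, either $[A]$ or its complement. This
is clear if $\kappa$ is measurable. In the other case, list the sets $[A]$ as
$B_\xi$ for $\xi<\kappa$. Consider the sequences of length less than $\kappa$
whose $\xi$th term is $B_\xi$ or its complement, and whose terms have unbounded
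intersection. By inaccessibility they form a $\kappa$-tree. A branch of length
$\kappa$, together with the cobounded sets, generates the required filter.

Call a right ideal $J$ \emph{thin} if $[A]\notin\U$ for every finitely generated
$A\subseteq J$. The right ideal $\sum_\alpha x_\alpha R$ is thin, since the
relevant sets $[A]$ are bounded. The union of a chain of thin right ideals is
thin. So there is a maximal thin right ideal $P$ containing every $x_\alpha$,
and $P\neq R$ because $[R]=\kappa$. By maximality, for each $b\notin P$ there is
a finitely generated $A_b\subseteq P$ with $[A_b+bR]\in\U$.

Suppose that $b\notin P$ and that $b^{-1}P$ has a generating set $X$ with
$|X|<\kappa$. If $x_\alpha=u+br$ with $u\in A_b$, then $br\in P$, so $r\in XR$.
Hence $[A_b+bR]$ is covered by the sets $[A_b+bX_0R]$ with $X_0\subseteq X$
finite. There are fewer than $\kappa$ of these, and the complement of each lies
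in $\U$ because $P$ is thin. This contradicts $\kappa$-completeness. So $P$ is
hereditarily large.

Suppose that $P$ is not semiprimal. Then there are $a_1,\dots,a_n\in R$ and
$b_1,\dots,b_n\notin P$ with $a_iP\subseteq P$, $a_ib_i\in P$ and
$v:=1-\sum_i a_i\in P$. The finitely generated right ideal
\[
B:=vR+\sum_i a_i(A_{b_i}+b_iR)
\]
lies in $P$. From $x_\alpha=vx_\alpha+\sum_i a_ix_\alpha$ we see that $[B]$
contains $\bigcap_i[A_{b_i}+b_iR]$. Thus $[B]\in\U$, although $P$ is thin.
\end{proof}

We have not been able to prove or refute the following common extension of our
bounds.

\begin{question}
Let $\kappa$ be uncountable, and let $R$ be an arbitrary ring whose semiprimal
right ideals are small. Must $\mu(I)\leq b(\kappa)$ for every right ideal $I$?
\end{question}

The results above give a positive answer when $R$ is commutative, when $R$
locally has right Gabriel dimension, and when $\kappa$ is measurable.

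\section{Sharpness of the bounds}\label{sharp}

The extremal rings are classical interval algebras. For an infinite linearly
ordered set $L$, let $B(L)$ be the Boolean ring of subsets of $L$ generated by
the \emph{rays} $\{x:x<\ell\}$ and $\{x:x\leq\ell\}$, where $\ell\in L$. It has
cardinality $|L|$. Its localizations at maximal ideals are fields, so it
locally has Gabriel dimension. Its primal and semiprimal ideals are just its
prime ideals.

Call $L$ \emph{$\kappa$-short} if it contains no strictly monotone sequence
whose length is a regular cardinal $\geq\kappa$.

\begin{lemma}\label{interval}
The finite subsets of $L$ form an ideal $I$ of $B(L)$ with $\mu(I)=|L|$. If
$\kappa$ is uncountable and $L$ is $\kappa$-short, then every prime ideal of
$B(L)$ is small.
\end{lemma}

\begin{proof}
Each singleton is a difference of two rays, and any generating set of $I$ must
cover $L$. This proves the first statement.

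A prime $P$ is generated by the rays in $P$ and the complements of the rays not
in $P$, because the factor ring by these elements is $\mathbb{F}_2$. Each of the
two families is a chain. If it is nonempty and has no greatest member, it has a
strictly increasing cofinal sequence of infinite regular length $\lambda$. Each
$\ell$ defines only two rays, so this yields a strictly monotone sequence of
length $\lambda$ in $L$. Hence $\lambda<\kappa$, and $P$ is small.
\end{proof}

\begin{example}
Let $\kappa$ be singular. The ordinal $\kappa$ is $\kappa$-short, so
$R:=B(\kappa)$ has small primes and an ideal $I$ with $\mu(I)=\kappa$. Any
nonzero factor ring of $R$ is generated by a well-ordered chain of idempotents
containing~$1$. The least nonzero member $e$ of that chain satisfies
$eg\in\{0,e\}$ for each generator $g$, so $\{0,e\}$ is a simple ideal. Thus $R$
is semiartinian and has Gabriel dimension. The bound in Theorem~\ref{main}(1) is
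therefore attained.
\end{example}

The next lemma assembles standard constructions from infinite combinatorics.

\begin{lemma}\label{short}
If $\kappa$ is uncountable and not weakly compact, then there is a
$\kappa$-short linear order of cardinality $b(\kappa)$.
\end{lemma}

\begin{proof}
For an infinite cardinal $\lambda$, the lexicographically ordered set
$\{0,1\}^\lambda$ has no strictly monotone sequence of length $\lambda^+$
\cite[Lem.~9.5]{Jech}. For singular $\kappa$ we may therefore take
$\{0,1\}^\kappa$.

Let $\kappa$ be regular. We first find a $\kappa$-short order $L_0$ of size
$\kappa$. If $\kappa\leq2^\lambda$ for some $\lambda<\kappa$, take a subset of
$\{0,1\}^\lambda$. Otherwise $\kappa$ is strongly inaccessible, so there is a
$\kappa$-tree with no branch of length $\kappa$. Let $L_0$ be this tree in a
lexicographic order, and suppose that it has a strictly monotone sequence of
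length $\kappa$. For each $\alpha<\kappa$, the terms eventually have height above
$\alpha$. Their predecessors on level $\alpha$ form a weakly monotone sequence
in a set of size less than $\kappa$, which is eventually constant. These
eventual values form a branch of length $\kappa$, a contradiction.

Enumerate $L_0$ as $\{\ell_\alpha:\alpha<\kappa\}$, and replace each
$\ell_\alpha$ by a copy of $\{0,1\}^{\lambda_\alpha}$, where
$\lambda_\alpha:=\max(|\alpha|,\aleph_0)$. The resulting ordered sum has size
$2^{<\kappa}$. By regularity, a strictly monotone sequence of length $\kappa$ in
it would either meet $\kappa$ different copies or have $\kappa$ terms in one
copy. Both are impossible.
\end{proof}

Lemmas~\ref{interval} and~\ref{short} show that the bound $b(\kappa)$ is attained
in Theorems~\ref{main}(2) and~\ref{main two}(1). Passing to a subset of the
order of size $\kappa$ gives the ring of cardinality $\kappa$ promised in
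Theorem~\ref{main two}.

It remains to show that, without a dimension hypothesis, prime ideals give no
bound at all. The failure of the uncountable Cohen Theorem is due to Gilmer and
Heinzer~\cite{GH}. The example below also shows that ``primal'' cannot be
replaced by ``primary'' in Theorem~\ref{main two}(1).

\begin{example}
Let $A:=\mathbb{F}_2[x_i,y_i : i\in\mathbb{N}]/(x_iy_i : i\in\mathbb{N})$. Let
$N$ be the vector space with a basis element $e_u$ for each monomial $u$ that is
divisible by none of the $x_iy_i$. A monomial $w$ acts by $e_uw=e_{u/w}$ if $w$
divides $u$, and by $e_uw=0$ otherwise. This makes $N$ an $A$-module. Given an
uncountable cardinal $\lambda$, form the commutative ring
$R:=A\oplus N^{(\lambda)}$, in which $N^{(\lambda)}$ is an ideal of square zero.
Then $\mu(N^{(\lambda)})=\lambda$.

Let $P$ be a primary ideal of $R$, and let $e_u$ be a basis element. Choose $i$
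such that neither $x_i$ nor $y_i$ occurs in $u$. Since $x_iy_i=0$, the ideal $P$
contains an element $w$ that is either $x_i$ or a power of $y_i$, and
$e_u=e_{uw}w$. It follows that $N^{(\lambda)}\subseteq(P\cap A)R$, and hence
$P=(P\cap A)R$. As $A$ is countable, every primary ideal of $R$, and in
particular every prime ideal, is countably generated.
\end{example}

\end{document}
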